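\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Newt}{Newt}

\begin{document}

\title[Atypical characters and the permanent]{Character and Dimension Formulae for Lie Superalgebras and the Permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k\times k$ permanent is recovered from the dimensions, and also from the characters, of finite dimensional irreducible modules of atypicality $k$ over general linear or ortho-symplectic Lie superalgebras. Hence computing the dimension from the highest weight is $\#\mathsf P$-hard, even on average, and takes time exponential in $k$ under the counting exponential time hypothesis. Unconditionally, Weyl's dimension formula has no super analogue of bounded depth and polynomial size. Unless $\mathsf{VP}=\mathsf{VNP}$, the irreducible characters have no determinantal formula of polynomial size.
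\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
For a classical Lie algebra, Weyl's formulae give each irreducible character as a quotient of determinants and each dimension as a product of linear functions of the highest weight. Kac \cite{K1,K2} extended them to typical modules over Lie superalgebras, and an equally good answer for atypical modules has been sought ever since. The characters for $\gl(m|n)$ were determined by Serganova \cite{Sa} and Brundan \cite{B}. Luo \cite{L} treated $\osp(n|2)$, where the degree of atypicality $k$ is at most one. The general ortho-symplectic case is due to Gruson and Serganova \cite{GS} and to Cheng, Lam and Wang \cite{CLW}; see also \cite{GH}.

Much effort has gone into turning these solutions into short formulae. For $\gl(m|n)$, the formula of Su and Zhang \cite{SZ} has up to $k!\,2^k$ alternating sums, and that of Sergeev \cite{Sv} at most $2^k$. Recently Chen, Chen, Su and Xia \cite{CCSX} wrote every irreducible ortho-symplectic character of integral highest weight with at most $2^k$ alternating sums, and every such dimension with at most $4^k$ Hankel determinants. For special highest weights one determinant suffices \cite{CHR,CCSX}. But all the general formulae are at least exponential in $k$. We show that this is forced by the modules themselves: any formula for their dimensions or characters is also a formula for the $k\times k$ permanent.

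\subsection{}
One might expect the difficulty to come from the Kazhdan-Lusztig polynomials. In fact it is present far from the walls, where these polynomials are as simple as possible. There the character is given by the generic formula of Penkov and Serganova \cite{PS}, and the dimension is a polynomial in the coordinates of the highest weight. This polynomial is a mixed discriminant of $k$ Hankel matrices, a structure which also appears in \cite{CCSX}. Our main observation is that, as the typical coordinates of the weight vary over $\C$, these $k$ Hankel matrices can be prescribed arbitrarily and independently of each other. Choosing them simultaneously diagonalizable, as quadratic forms, gives the permanent.

\subsection{}
Two devices are borrowed from complexity theory. We pass from the roots of a polynomial to its coefficients by a Taylor expansion, as Bl\"aser and Jindal \cite{BJ} and Chaugule et al.\ \cite{C+} did for symmetric polynomials. The average case statement uses the standard self-correction of polynomials along random lines (see \cite{GeS}).

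\subsection{}
Theorems 4.1, 4.3 and 5.1 are the principal results. They hold for each of the series $\gl(m|n)$, $\osp(2m|2n)$ and $\osp(2m+1|2n)$, and are unconditional. Their consequences include the following.
\begin{itemize}
\item The dimension of an atypical irreducible module is not a sum of polynomially many products of Weyl type. More generally, it has no formula of bounded depth and polynomial size (Corollary 4.2).
\item Computing $\dim L_\lambda$ is $\#\mathsf P$-hard, even if $\lambda$ is written in unary. Under $\#\mathsf{ETH}$ the exponential dependence on $k$ cannot be removed by any algorithm (Corollary 4.4).
\item Unless $\mathsf{VP}=\mathsf{VNP}$, no determinantal or Pfaffian formula of polynomial size covers all irreducible characters (Corollary 5.2).
\end{itemize}

Section 2 fixes notation and proves the generic character formula with an explicit range of validity. Section 3 introduces the dimension polynomial and solves a moment problem attached to it. Dimensions are treated in Section 4 and characters in Section 5.

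\section{Preliminaries}

Lie superalgebras are over $\C$, and modules are considered up to parity. General references are \cite{CW,M}.

\subsection{Root systems}
Let $\g$ be $\gl(m|n)$, $\osp(2m|2n)$ or $\osp(2m+1|2n)$, with $m,n\ge2$, and put $r=m+n$. The space $\mathfrak h^*$ has an orthogonal basis $\epsilon_1,\dots,\epsilon_m,\delta_1,\dots,\delta_n$ with $(\epsilon_p,\epsilon_p)=1$ and $(\delta_q,\delta_q)=-1$. For $\gl(m|n)$ we label the weights of the natural module as $\epsilon_1,\dots,\epsilon_m,-\delta_n,\dots,-\delta_1$, so that the three series can be handled together. The distinguished positive systems are as follows, where $p<p'$ and $q<q'$:
\[
\begin{array}{l|l|l}
\g&\Delta_0^+&\Delta_1^+\\ \hline
\gl(m|n)&\epsilon_p-\epsilon_{p'},\ \delta_q-\delta_{q'}&\delta_q+\epsilon_p\\
\osp(2m|2n)&\epsilon_p\pm\epsilon_{p'},\ \delta_q\pm\delta_{q'},\ 2\delta_q&\delta_q\pm\epsilon_p\\
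\osp(2m+1|2n)&\epsilon_p\pm\epsilon_{p'},\ \delta_q\pm\delta_{q'},\ 2\delta_q,\ \epsilon_p&\delta_q\pm\epsilon_p,\ \delta_q
\end{array}
\]
Let $W$ be the Weyl group of $\g_{\bar0}$, let $\rho_i$ be the half sum of $\Delta_i^+$, and let $\rho=\rho_0-\rho_1$. There is $\eta\in\{0,\frac12\}$ such that all coordinates of $\rho$ lie in $\eta+\Z$.

Write $\hgt$ for the height with respect to the simple roots. There are at most $r^2$ positive odd roots, each of height at most $2r$. Thus
\begin{equation}\label{H}
H:=\hgt(2\rho_1)\le 2r^3 .
\end{equation}
The coordinates of a simple root are $0$ or $\pm1$.

\subsection{Highest weight modules}
Let $M_\lambda$ and $L_\lambda$ be the Verma module and the irreducible $\g$-module of highest weight $\lambda$, and let $L^{(0)}_\lambda$ be the irreducible $\g_{\bar0}$-module. We use two standard facts. The first comes from the description of the central characters \cite[\S2.2]{CW}, and the second from the \v Sapovalov elements for isotropic roots \cite[Chapter 9]{M}.

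\begin{itemize}
\item[(F1)] We have $\ch L_\lambda=\sum_{\mu\le\lambda}c_\mu\ch M_\mu$ with $c_\lambda=1$. Write $\mu+\rho=\sum a_p\epsilon_p+\sum b_q\delta_q$. If $c_\mu\neq0$, then for every $j\ge1$ the number $\sum a_p^{2j}-\sum b_q^{2j}$ is the same for $\mu$ as for $\lambda$.
\item[(F2)] If $\beta\in\Delta_1^+$ is isotropic and $(\lambda+\rho,\beta)=0$, then $L_\lambda$ is a subquotient of $M_{\lambda+\beta}$.
\end{itemize}

\subsection{Sparse weights}
Fix $k\le\min(m,n)$, and put $\ell=r-2k$ and $\Gamma=20r^3$. For a tuple $(z;c)=(z_1,\dots,z_k;c_1,\dots,c_\ell)$ let $v(z;c)\in\mathfrak h^*$ have
\[
\epsilon\text{-coordinates } (z_1,\dots,z_k,c_1,\dots,c_{m-k}),\quad
\delta\text{-coordinates } (z_1,\dots,z_k,c_{m-k+1},\dots,c_\ell).
\]
Call $(z;c)$ \emph{sparse} if its entries lie in $\eta+\Z$, are at least $\Gamma$, and differ pairwise by at least $\Gamma$. In that case let $\sigma\in S_m\times S_n$ arrange both groups of coordinates in decreasing order, and define $\lambda=\lambda(z;c)$ by
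\[
\lambda+\rho=\sigma v(z;c).
\]
This weight has integer coordinates. It is dominant for $\g_{\bar 0}$ and its last $\delta$-coordinate exceeds $m$, so $L_\lambda$ is finite dimensional by Kac's criterion \cite{K1}. Its degree of atypicality is $k$. The positive odd roots orthogonal to $\lambda+\rho$ form the set
\[
S=\{\beta_1,\dots,\beta_k\},\qquad \beta_i=\sigma(\epsilon_i+\delta_i).
\]

\subsection{Characters for sparse weights}
For generic weights the next formula is due to Penkov and Serganova \cite{PS}; see also \cite{SZ,CCSX}. We include a proof because we need it to hold with $\Gamma$ polynomial in $r$. Put
\[
Q_0=\prod_{\alpha\in\Delta_0^+}(1-e^{-\alpha}),\qquad
Q=\prod_{\alpha\in\Delta_1^+}(1+e^{-\alpha}),\qquad
Q'=\prod_{\alpha\in\Delta_1^+\setminus S}(1+e^{-\alpha}).
\]

\begin{proposition}\label{generic}
If $\lambda=\lambda(z;c)$ with $(z;c)$ sparse, then
\begin{equation}\label{even}
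\sum_\nu[L_\lambda:L^{(0)}_\nu]\,e^{\nu-\lambda}=Q'.
\end{equation}
Consequently
\begin{equation}\label{char}
\frac{e^\rho Q_0}{Q}\,\ch L_\lambda=\sum_{w\in W}\sgn(w)\,w\left(\frac{e^{\lambda+\rho}}{\prod_{i=1}^k(1+e^{-\beta_i})}\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be the left side of \eqref{even}. A $\g_{\bar0}$-dominant integral weight $\nu$ is maximal in its $\rho_0$-shifted $W$-orbit. So for any highest weight $\g$-module $Y$, the multiplicity $[Y:L_\nu^{(0)}]$ is the coefficient of $e^\nu$ in $Q_0\ch Y$. We have $Q_0\ch M_\mu=e^\mu Q$, and by (F2) the module $L_\lambda$ is a subquotient of $M_\lambda$ and of each $M_{\lambda+\beta_i}$. Hence the Newton polytopes satisfy
\begin{equation}\label{newton}
\Newt F\subset\Newt Q,\qquad \Newt F\subset\beta_i+\Newt Q\quad(1\le i\le k).
\end{equation}

Call $\hgt\gamma$ the depth of $e^{-\gamma}$, and write $\equiv_j$ for equality of all terms of depth at most $j$. All terms of $F$ have depth at most $H$.

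Let $\mu\le\lambda$ with $\hgt(\lambda-\mu)\le3H$. By \eqref{H}, corresponding coordinates of $\mu$ and $\lambda$ differ by at most $6r^3<\Gamma/2$. Therefore $\mu$ is $\g_{\bar0}$-dominant and $\mu+\rho$ has positive coordinates. Suppose also that $c_\mu\ne0$. By (F1), the $\epsilon$-coordinates of $\mu+\rho$ together with the $\delta$-coordinates of $\lambda+\rho$ form the same multiset as the $\epsilon$-coordinates of $\lambda+\rho$ together with the $\delta$-coordinates of $\mu+\rho$. Compare the elements within $\Gamma/2$ of a given entry of $(z;c)$. We find that each coordinate $c_j$ is unchanged in $\mu+\rho$, and that the two coordinates equal to $z_i$ have changed by the same amount. Thus $\lambda-\mu\in\Z S$. It follows that
\[
F\equiv_{3H}GQ',
\]
where $G$ is a sum of terms $e^{-\gamma}$ with $0\le\gamma\in\Z S$, with integer coefficients and constant term $1$.

No root of $\Delta_1^+\setminus S$ lies in the span of $S$. Choose a real linear function which vanishes on $S$ and on none of these roots, and grade the monomials by it. Then $G$ has degree $0$, and the top degree part of $Q'$ is a single monomial $e^{-\gamma_0}$ of depth at most $H$. So $Ge^{-\gamma_0}$ agrees up to depth $3H$ with a part of $F$. Hence $G$ has no terms of depth in $(H,2H]$. If $G_0$ is the part of $G$ of depth at most $H$, then $F\equiv_{2H}G_0Q'$. Neither side has terms of greater depth, so $F=G_0Q'$.

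Now $\Newt F=\Newt G_0+\Newt Q'$ and $\Newt Q=C+\Newt Q'$, where $C$ is the cube $\sum_i[-\beta_i,0]$. A common Minkowski summand can be cancelled from an inclusion of polytopes. So \eqref{newton} gives
\[
\Newt G_0\subset C\cap\bigcap_i(\beta_i+C)=\{0\}.
\]
Thus $G_0=1$, which proves \eqref{even}. Formula \eqref{char} follows from Weyl's character formula for $\g_{\bar0}$ and the $W$-invariance of $e^{\rho_1}Q$.
\end{proof}

\subsection{The permanent}
Let $\per X=\sum_{\tau\in S_k}\prod_iX_{i,\tau(i)}$. An \emph{arithmetic circuit} computes a polynomial from variables and complex constants by sums and products, with intermediate results reusable. Its size is the number of its edges, and its depth is the maximal number of nested sums and products. Divisions are excluded unless we say otherwise. We refer to \cite{Bu} for background and use the following results.

\begin{itemize}
\item[(P1)] Computing the permanent of a $0/1$ matrix is $\#\mathsf P$-hard \cite{V1}. The permanents have circuits of polynomial size if and only if $\mathsf{VP}=\mathsf{VNP}$ \cite{V2}.
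\item[(P2)] The permanents have no circuits of bounded depth and polynomial size. This is proved in \cite{LST} for iterated matrix multiplication, which is a projection of the permanent by \cite{V2}.
\item[(P3)] Under the counting exponential time hypothesis $\#\mathsf{ETH}$, the permanent of a $k\times k$ matrix with entries $0,\pm1$ cannot be computed in time $2^{o(k)}$ \cite{D+}.
\item[(P4)] Divisions can be removed from a circuit computing a polynomial, at a cost polynomial in its size and in the degree \cite{St}. Determinants and Pfaffians have circuits of polynomial size.
\end{itemize}

\section{Dimension polynomials and moments}

\subsection{The dimension polynomial}
On polynomials in one variable $x$ define
\[
Tf(x)=f(x-1),\qquad \nabla=1-T,\qquad E=(1+T)^{-1}=\sum_{j\ge0}2^{-j-1}\nabla^j .
\]
Let $E_i$ denote $E$ acting on the variable $z_i$. With $d(v)=\prod_{\alpha\in\Delta_0^+}(v,\alpha)/(\rho_0,\alpha)$, we call
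\begin{equation}\label{D}
D_{\g}(z;c)=2^{|\Delta_1^+|}\,E_1\cdots E_k\,d(v(z;c))
\end{equation}
the \emph{dimension polynomial} of $\g$ in atypicality $k$. Its degree is less than $r^2$.

\begin{lemma}\label{dim}
If $(z;c)$ is sparse, then $\dim L_{\lambda(z;c)}=\sgn(\sigma)D_\g(z;c)$.
\end{lemma}

\begin{proof}
Let $T_\alpha f(v)=f(v-\alpha)$. The operator $T_{-\rho_1}\prod_{\alpha\in\Delta_1^+}(1+T_\alpha)$ commutes with $W$. It therefore takes $d$ to an anti-invariant polynomial with leading part $2^{|\Delta_1^+|}d$. Every anti-invariant polynomial is divisible by $d$, so the image is exactly $2^{|\Delta_1^+|}d$. By \eqref{even} and Weyl's dimension formula,
\[
\dim L_\lambda=\Big(\prod_{\alpha\in\Delta_1^+\setminus S}(1+T_\alpha)\,d\Big)(\lambda+\rho_0)
=2^{|\Delta_1^+|}\Big(\prod_{i}(1+T_{\beta_i})^{-1}d\Big)(\lambda+\rho).
\]
Now use $d(\sigma v)=\sgn(\sigma)d(v)$.
\end{proof}

The sparse tuples with a given ordering of the entries are Zariski dense. So any algebraic formula for their dimensions is a formula for $\pm D_\g$.

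Put $V(z)=\prod_{i<j}(z_i-z_j)$ and
\begin{equation}\label{P}
P(z;c)=E_1\cdots E_k\Big(V(z)^2\prod_{i,j}(z_i-c_j)\Big).
\end{equation}
Set $P_\g=P$ for $\g=\gl(m|n)$. For $\g=\osp(2m|2n)$ and $\osp(2m+1|2n)$ set
\[
P_\g(z;c)=E_1\cdots E_k\Big(V(z_1^2,\dots,z_k^2)^2\prod_{i,j}(z_i^2-c_j^2)\prod_iz_i^{e}\Big),
\]
with $e=1$ and $e=2$ respectively. These polynomials have coefficients in $\Z[\frac12]$. Separating the factors of $d$ which do not involve $z$, we obtain
\begin{equation}\label{kappa}
D_\g(z;c)=\kappa_\g(c)P_\g(z;c).
\end{equation}
Here $\kappa_\g$ is an explicit nonzero rational constant times a product of factors $c_j\pm c_{j'}$ $(j\neq j')$ and $c_j$. For $\gl(m|n)$ only the differences $c_j-c_{j'}$ occur.

Write $(z+N;c+N)$ for the result of adding $N$ to every entry.

\begin{lemma}\label{leading}
As a polynomial in $N$, the leading coefficient of $P_\g(z+N;c+N)$ is a power of $2$ times $P(z;c)$. The leading coefficient of $D_\g(z+N;c+N)$ is a nonzero constant times $D_{\gl(m|n)}(z;c)$.
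\end{lemma}

\begin{proof}
The invertible operators $E_i$ commute with translations, and $(a+N)^2-(b+N)^2=(a-b)(2N+a+b)$.
\end{proof}

\subsection{A moment problem}
Put $K=2k-1$ and $z^0=(2k,4k,\dots,2k^2)$. Let $\mathcal F$ be the space of polynomials in $x$ of degree less than $K$. A polynomial $\theta(x)$ defines $k$ linear functionals on $\mathcal F$:
\[
\varphi_i^\theta(f)=\big(E(\theta f)\big)(z_i^0)\qquad(1\le i\le k).
\]
Since $V(z)^2$ has degree $K-1$ in each variable, we may define
\[
\Phi(\theta)=(\varphi_1^\theta\otimes\cdots\otimes\varphi_k^\theta)(V^2).
\]
This is a homogeneous polynomial function of $\theta$ of degree $k$, and by \eqref{P}
\begin{equation}\label{PPhi}
P(z^0;c)=\Phi\Big(\prod_{j=1}^\ell(x-c_j)\Big).
\end{equation}

\begin{lemma}\label{moment}
(1) Any $k$ linear functionals on $\mathcal F$ are equal to $\varphi_1^\theta,\dots,\varphi_k^\theta$ for a unique $\theta$ of degree less than $kK$. This also holds over $\F_p$ for primes $p>2k^2$.

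(2) If $\ell\ge(k+1)K$, there is a monic $\theta_0\in\C[x]$ of degree $\ell$ with simple roots such that $\varphi_i^{\theta_0}=0$ for all $i$.
\end{lemma}

\begin{proof}
For any polynomials $u,f$ we have
\[
E\big(((1+T)u)\cdot f\big)=uf+E(Tu\cdot\nabla f),
\]
as one sees by applying $1+T$ to both sides. Write $\theta=(1+T)^Ku$. The map $u\mapsto\theta$ is a degree preserving bijection. Apply the identity $K$ times. Since $\nabla^K\mathcal F=0$, we get
\begin{equation}\label{parts}
E(\theta f)=\sum_{j=0}^{K-1}\big(T^j(1+T)^{K-1-j}u\big)\cdot\nabla^jf\qquad(f\in\mathcal F).
\end{equation}
The functionals $f\mapsto(\nabla^jf)(z_i^0)$, $0\le j<K$, form a basis of $\mathcal F^*$. The operators $T^j(1+T)^{K-1-j}$ are related to $1,T,\dots,T^{K-1}$ by a unitriangular matrix. So by \eqref{parts}, the tuple $(\varphi_1^\theta,\dots,\varphi_k^\theta)$ is obtained by an invertible linear map from the values of $u$ on the set
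\[
Z=\{2ki-j\mid 1\le i\le k,\ 0\le j<K\}.
\]
This set has $kK$ elements, which remain distinct modulo any $p>2k^2$. Lagrange interpolation proves (1).

Let $u_0=\prod_{a\in Z}(x-a)$, and let $\Theta$ be the space of all $(1+T)^K(u_0h)$ with $\deg h\le\ell-kK$. The functionals $\varphi_i^\theta$ vanish for $\theta\in\Theta$. We claim that the elements of $\Theta$ have no common zero. At $a\in\C$ the value is
\[
\sum_{j=0}^K\binom Kj u_0(a-j)h(a-j).
\]
The set $Z$ does not contain $K+1$ consecutive integers, so some $u_0(a-j)$ is nonzero. As $\ell-kK\ge K$, the $K+1$ values of $h$ can be chosen freely. This proves the claim.

Choose $\theta'\in\Theta$ of degree $\ell$, and then $\theta''\in\Theta$ vanishing at no root of $\theta'$. The nonconstant rational function $\theta'/\theta''$ has finitely many critical values. So for all but finitely many $\tau$, the polynomial $\theta'-\tau\theta''$ has degree $\ell$ and simple roots. Make it monic.
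\end{proof}

For a $k\times k$ matrix $X$, let $\theta_X$ be the polynomial of degree less than $kK$ such that
\[
\varphi_i^{\theta_X}(f)=\sum_{a=1}^kX_{ia}f(a)\qquad(f\in\mathcal F,\ 1\le i\le k).
\]
It depends linearly on $X$. Now $V(a_1,\dots,a_k)^2$ is zero if two arguments coincide, and it takes the same value on all permutations of $(1,\dots,k)$. Therefore
\begin{equation}\label{per}
\Phi(\theta_X)=V(1,\dots,k)^2\,\per X .
\end{equation}

\section{Dimension formulae}

Throughout this section we assume
\begin{equation}\label{range}
k\ge2,\qquad m,n\ge k,\qquad r=m+n\ge4k^2 .
\end{equation}
Then $r\ge16$ and $\ell=r-2k\ge(k+1)K$. For example, one may take $m=n=2k^2$. One may also take $m=4k^2$ and $n=k$, in which case the modules are maximally atypical.

\subsection{Algebraic formulae}

\begin{theorem}\label{algebraic}
There are affine linear maps $\Lambda_a:\mathrm{Mat}_k(\C)\to\C^{k+\ell}$ and constants $\gamma_a\in\C$ such that
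\[
\per X=\sum_{a=1}^{r^4}\gamma_a\,D_\g(\Lambda_a(X))\qquad\text{for all }X\in\mathrm{Mat}_k(\C).
\]
\end{theorem}

\begin{proof}
Let $\theta_0=\prod_j(x-c_j^0)$ be as in Lemma \ref{moment}(2). Define linear forms
\[
u_j(X)=-\theta_X(c^0_j)/\theta_0'(c_j^0)\qquad(1\le j\le\ell).
\]
Since $\deg\theta_X<\ell$, Lagrange's formula gives
\[
\prod_j\big(x-c_j^0-tu_j(X)\big)=\theta_0+t\theta_X+O(t^2).
\]
The functionals attached to $\theta_0$ vanish. So \eqref{PPhi} and \eqref{per} yield
\[
P(z^0;c^0+tu(X))=t^k\,V(1,\dots,k)^2\per X+O(t^{k+1}).
\]
The $c_j^0$ are distinct, so $\kappa_{\gl(m|n)}(c^0)\ne0$. By \eqref{kappa} and Lemma \ref{leading}, a nonzero constant multiple of $\per X$ is the coefficient of a fixed monomial in $N,t$ of
\[
D_\g\big(z^0+N;\,c^0+tu(X)+N\big).
\]
This polynomial has degree less than $r^2$ in each of $N$ and $t$. Hence that coefficient is a fixed linear combination of its values on an $r^2\times r^2$ grid.
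\end{proof}

\begin{corollary}
Let $k\to\infty$, with $m,n$ satisfying \eqref{range} and $r$ bounded by a polynomial in $k$.

(1) The polynomials $D_\g$ have no circuits of bounded depth and polynomial size. In particular, $D_\g$ is not a sum of $r^{O(1)}$ products of $r^{O(1)}$ affine linear functions.

(2) Unless $\mathsf{VP}=\mathsf{VNP}$, they have no circuits of polynomial size, even if divisions, determinants and Pfaffians are allowed.
\end{corollary}

\begin{proof}
Theorem \ref{algebraic} turns a circuit for $D_\g$ into one for the permanent. The size grows polynomially and the depth by a constant. Apply (P2) for (1), and (P1) and (P4) for (2).
\end{proof}

\subsection{Algorithms}
Theorem \ref{algebraic} evaluates $D_\g$ at complex points. We next show that the dimensions of actual modules, with small highest weights, are enough. Let $\Omega$ be the set of sparse tuples with all entries less than $r^{10}$.

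\begin{theorem}\label{boolean}
Given an oracle which returns $\dim L_{\lambda(z;c)}$ for $(z;c)\in\Omega$, the permanent of any $k\times k$ matrix $X$ with entries $0,\pm1$ can be computed in time $r^{O(1)}$. If the oracle is correct only on nine tenths of $\Omega$, the same holds for a randomized algorithm with error probability at most $1/3$.
\end{theorem}

\begin{proof}
By Chebyshev's estimates there are at least $k$ primes between $r^5$ and $r^6$. The product of $k$ of them exceeds $2\cdot k!$. By the Chinese remainder theorem it suffices to find $\per X$ modulo one such prime $p$.

\smallskip\noindent{\bf 1). Reduction to values of $P_\g$ over $\F_p$.}
Work over $\F_p$. Compute $\theta_X$ by linear algebra, using Lemma \ref{moment}(1). Identities \eqref{PPhi} and \eqref{per} hold over $\F_p$. The polynomial $\theta_1=\prod_{j=1}^\ell(x-j)$ has simple roots, and $\theta_1+t\theta_X$ is monic in $x$. Hensel lifting therefore gives, in polynomial time, polynomials $c_j(t)\in\F_p[t]$ of degree at most $k$ with
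\[
\prod_{j=1}^\ell(x-c_j(t))\equiv\theta_1+t\theta_X\pmod{t^{k+1}}.
\]
As $\Phi$ is homogeneous of degree $k$, the coefficient of $t^k$ in $P(z^0;c(t))$ equals
\[
\Phi(\theta_X)=V(1,\dots,k)^2\per X .
\]
By Lemma \ref{leading}, $\per X$ is thus a known unit times a known coefficient of $P_\g(z^0+N;c(t)+N)$. This polynomial has degree less than $kr^2<p$ in each of $N,t$. So we can find it by interpolation from $r^{O(1)}$ values of $P_\g$ on $\F_p^{k+\ell}$.

\smallskip\noindent{\bf 2). A correct oracle.}
Given $\xi\in\F_p^{k+\ell}$, lift its $a$-th coordinate to the element of $\eta+\Z$ in the interval $[2ap,(2a+1)p)$ with that residue. Since $\Gamma<p<r^6$, the resulting tuple lies in $\Omega$. By Lemma \ref{dim} and \eqref{kappa}, the answer of the oracle divided by the nonzero rational number $\sgn(\sigma)\kappa_\g(c)$ is $P_\g(z;c)\in\Z[\frac12]$. Its residue is $P_\g(\xi)$.

\smallskip\noindent{\bf 3). An oracle with errors.}
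Choose $\xi'\in\F_p^{k+\ell}$ uniformly at random. For $1\le a\le3r^2$, lift $\xi+a\xi'$ at random to the box $((\eta+\Z)\cap[0,r^{10}))^{k+\ell}$, all lifts being equally likely. Query the oracle at the lift and proceed as in step 2. If this is impossible, record an arbitrary value.

Each point $\xi+a\xi'$ is uniformly distributed. So the distribution of its lift is within total variation distance $rp/r^{10}\le r^{-3}$ of the uniform one. The proportion of tuples in the box which are not sparse is at most $2r^2\Gamma/r^{10}=40r^{-5}$. Each recorded value is therefore wrong with probability at most
\[
\tfrac1{10}+r^{-3}+40r^{-5}<\tfrac19 .
\]
By Markov's inequality, with probability at least $2/3$ at most $r^2$ of the $3r^2$ values are wrong. The polynomial $a\mapsto P_\g(\xi+a\xi')$ has degree less than $r^2$. In that event the Berlekamp--Welch algorithm (see \cite{GeS}) recovers it, and hence its value at $a=0$. Repeating $r$ times for each bit of confidence required and taking the majority, we make all the $r^{O(1)}$ evaluations of step 1 simultaneously correct with probability at least $2/3$.
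\end{proof}

Let $|\lambda|$ be $r$ plus the sum of the absolute values of the coordinates of $\lambda$. This is the length of $\lambda$ in unary notation.

\begin{corollary}
For each of the three series, computing the dimension of a finite dimensional irreducible module from its highest weight, given in unary, is $\#\mathsf P$-hard under Turing reductions. Under $\#\mathsf{ETH}$ it cannot be done in time $2^{o(k)}|\lambda|^{O(1)}$, where $k$ is the degree of atypicality. Both statements hold already for maximally atypical modules.
\end{corollary}

\begin{proof}
Take $m=4k^2$ and $n=k$ in Theorem \ref{boolean}, and use (P1) and (P3).
\end{proof}

\begin{remark}
The lower bound has the right order. Expanding the two Vandermonde determinants in $P_\g$ shows that it is the coefficient of $t_1\cdots t_k$ in $\det(\sum t_iH_i)$, for explicit $k\times k$ Hankel matrices $H_i$. As in \cite[Theorem 1.1.2]{CCSX}, polarization evaluates this with at most $2^k$ determinants. So under $\#\mathsf{ETH}$ the cost for sparse weights is $2^{\Theta(k)}|\lambda|^{O(1)}$. Under the same hypothesis, the general bound $4^k$ of \cite{CCSX} cannot be replaced by $2^{o(k)}$ efficiently computable terms of any kind.
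\end{remark}

\section{Character formulae}

The results of Section 4 let the highest weight vary. They leave open the possibility that each single character has a short formula, depending on $\lambda$ in some irregular way. We now show that one explicit character for each $k$ already computes the permanent.

\subsection{The highest weight}
For $k\ge2$ put
\[
J=3k^2,\qquad I=J+k,\qquad m=kI+1,\qquad n=k,\qquad B=1+m\Gamma .
\]
Consider the integers
\begin{equation}\label{entries}
z_i=B(m+iI)\quad(1\le i\le k),\qquad c_b=Bb\quad(k\le b<m).
\end{equation}
They are distinct positive multiples of $B$. Adding $\eta$ to each gives a sparse tuple, in which the $\ell=m-k$ entries $c_b$ are indexed for convenience by $k\le b<m$. Let $\lambda^{(k)}$ be the corresponding weight. It is maximally atypical and $|\lambda^{(k)}|=k^{O(1)}$. We regard characters as Laurent polynomials in $x_h=e^{\epsilon_h}$ and $y_q=e^{\delta_q}$.

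\begin{theorem}\label{characters}
If $\ch L_{\lambda^{(k)}}$ has a circuit with divisions of size $\mathsf s$, then the $k\times k$ permanent has a circuit of size $(k\mathsf s)^{O(1)}$.
\end{theorem}

\begin{proof}
Write $\lambda=\lambda^{(k)}$, and let $X$ be a matrix of indeterminates.

\smallskip\noindent{\bf 1). A substitution.}
Put $\bar y_q=q+1$ and $\omega_q=-1/\bar y_q$ for $1\le q\le k$. By Hermite interpolation there are unique polynomials $U_i(x)=\sum_{a=k}^{3k-1}u_{i,a}x^a$ such that
\begin{equation}\label{hermite}
U_i(\omega_q)=0,\qquad (B-1)\,\bar y_q^{\,z_i}\,\omega_qU_i'(\omega_q)=X_{iq}\qquad(1\le i,q\le k).
\end{equation}
Their coefficients are linear in $X$. Set $u_{i,a}=0$ for all other $a$. Let $\zeta$ be a primitive $m$-th root of unity, and put
\[
U(x)=\sum_{i=1}^kx^{-iI}U_i(x),\qquad \bar x_h=\zeta^h\big(1+tU(\zeta^h)\big)\quad(1\le h\le m).
\]
The $\bar x_h$ are units of the ring $R=\C[X][t]/(t^{k+1})$. We substitute
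\[
x_h=s\bar x_h,\qquad y_q=s\bar y_q
\]
and work in $R((s^{-1}))$. For every odd root $\alpha$, the element $1+e^{-\alpha}$ becomes a unit whose inverse has degree at most $0$ in $s$. If $e^{-\alpha}$ has nonzero degree this is clear. If it has degree $0$, it follows from $|\zeta^h|=1<\bar y_q$.

\smallskip\noindent{\bf 2). The leading terms in $s$.}
Divide both sides of \eqref{char} by $(\prod x_h\prod y_q)^\eta$, so that all exponents become integers. Let $A\in R((s^{-1}))$ be the result of the substitution, and put $N_0=2\sum z_i+\sum c_b$.

An element $w\notin S_m\times S_n$ changes the sign of some coordinate of $\lambda+\rho$. Its contribution to $A$ thus has degree at most $N_0-2\Gamma<N_0-2J$. For $w\in S_m\times S_n$ expand the denominators as geometric series. Write $a(e_1,\dots,e_m;\bar x)=\det(\bar x_h^{e_j})$, and likewise for $\bar y$. Then the sum of the coefficients of $s^{N_0},s^{N_0-1},\dots,s^{N_0-2J}$ in $A$ is, up to sign,
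\begin{equation}\label{AJ}
A_J=\sum_{j\in\Z_{\ge0}^k,\ |j|\le J}(-1)^{|j|}\,a(z-j,c;\bar x)\,a(z-j;\bar y),
\end{equation}
where $|j|=j_1+\dots+j_k$.

\smallskip\noindent{\bf 3). The large determinant.}
The vector $f_e=(\zeta^{he})_{h}$ depends only on $e$ modulo $m$, and $f_0,\dots,f_{m-1}$ is a basis of $\C^m$. The column with exponent $e$ is
\[
(\bar x_h^e)_h=f_e+te\,\big(\zeta^{he}U(\zeta^h)\big)_h+O(t^2).
\]
Since $B\equiv1\pmod m$, the column with exponent $c_b$ is $f_b+O(t)$.

For $0\le j_i\le J$ the number $b=iI-j_i$ lies in $[k,m-1]$, and $z_i-j_i\equiv c_b\pmod m$. Subtract the column with exponent $c_b$ from the column with exponent $z_i-j_i$. By \eqref{entries} the result is
\[
t\,\big(Bm+(B-1)j_i\big)\,\big(\zeta^{hb}U(\zeta^h)\big)_h+O(t^2).
\]
Let $0\le p<k$. The exponents in $U$, and also the number $p-b$, lie in $[-kI,-1]$, and the integers of this interval are distinct modulo $m$. So the coefficient of $f_p$ in $(\zeta^{hb}U(\zeta^h))_h$ is the coefficient of $x^{p+j_i-iI}$ in $U$. As $0\le p+j_i<I$, this is $u_{i,p+j_i}$. Hence in $R$ we have
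\begin{equation}\label{big}
a(z-j,c;\bar x)=t^k\det(f_0,\dots,f_{m-1})\,
\det\Big(\big(Bm+(B-1)j_i\big)u_{i,p+j_i}\Big)_{1\le i\le k,\ 0\le p<k}.
\end{equation}

\smallskip\noindent{\bf 4). Summation.}
The last determinant is zero as soon as some $j_i\ge3k$. So after inserting \eqref{big} in \eqref{AJ} we may drop the condition $|j|\le J$. Expanding both $k\times k$ determinants, we obtain
\[
A_J=t^k\det(f_0,\dots,f_{m-1})\sum_{\pi,\tau\in S_k}\sgn(\pi\tau)\prod_{i=1}^kG_i\big(\pi(i)-1,\tau(i)\big),
\]
where
\[
G_i(p,q)=\bar y_q^{\,z_i}\sum_{j\ge0}\big(Bm+(B-1)j\big)\,u_{i,p+j}\,\omega_q^{\,j}.
\]
Since $p<k$, every term of $U_i$ occurs in this sum. Therefore, by \eqref{hermite},
\[
G_i(p,q)=\bar y_q^{\,z_i}\omega_q^{-p}\Big(\big(Bm-(B-1)p\big)U_i(\omega_q)+(B-1)\omega_qU_i'(\omega_q)\Big)
=\omega_q^{-p}X_{iq}.
\]
For fixed $\tau$, the sum over $\pi$ of $\sgn(\pi)\prod_i\omega_{\tau(i)}^{1-\pi(i)}$ is $\sgn(\tau)\det(\omega_q^{-p})$. The two signs of $\tau$ cancel, and
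\begin{equation}\label{final}
A_J=t^k\,\det(f_0,\dots,f_{m-1})\,\det(\omega_q^{-p})\,\per X .
\end{equation}
Both constants are nonzero Vandermonde determinants.

\smallskip\noindent{\bf 5). The circuit.}
Multiply $\ch L_\lambda$ by a monomial to get a polynomial $\chi$ of degree $k^{O(1)}$. By (P4), $\chi$ has a circuit without divisions of size $(k\mathsf s)^{O(1)}$. After the substitution of step 1, its coefficients with respect to $s$ and $t$ are obtained by interpolation.

By \eqref{char}, $A$ is the product of this polynomial with a Laurent monomial, the factors $1-e^{-\alpha}$ for $\alpha\in\Delta_0^+$, and the factors $(1+e^{-\alpha})^{-1}$ for $\alpha\in\Delta_1^+$. There are $k^{O(1)}$ factors, each of degree at most $k^{O(1)}$ in $s$. To obtain the coefficients used in \eqref{AJ} it is therefore enough to keep $k^{O(1)}$ powers of $s$ in every factor, and to work modulo $t^{k+1}$. Multiplying and inverting such truncated series takes $k^{O(1)}$ operations in $\C[X]$, and only nonzero constants need to be inverted. By \eqref{final} this computes $\per X$.
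\end{proof}

\subsection{Determinantal formulae}

\begin{corollary}
Assume $\mathsf{VP}\ne\mathsf{VNP}$. Then in none of the three series can all finite dimensional irreducible characters $\ch L_\lambda$ be obtained by $|\lambda|^{O(1)}$ arithmetic operations from determinants and Pfaffians of order $|\lambda|^{O(1)}$ whose entries have circuits of size $|\lambda|^{O(1)}$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{characters} with (P4) and (P1).
\end{proof}

The entries allowed here include monomials, the fractions $1/(1+e^{-\alpha})$, and the characters of symmetric and exterior powers of the natural module and its dual, in degrees $|\lambda|^{O(1)}$. So the corollary covers formulae of Weyl, Jacobi--Trudi and Giambelli type. Note that $\ch L_{\lambda^{(k)}}$ is given by the single alternating sum \eqref{char}. In contrast with the typical case, one such sum can already be as hard as the permanent.

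\begin{remark}
Our reductions make essential use of the typical coordinates $c_j$. We do not know whether the dimension problem remains hard when there are none, for instance in the principal blocks of $\gl(k|k)$ and $\osp(2k|2k)$.
\end{remark}

\end{document}
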